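\documentclass{amsart}

\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\meta}[2]{\langle #1,#2 \rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Symmetry for conformal equations on annuli]
{Symmetry theorems for fully nonlinear conformal equations on annuli with constant boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every solution of an elliptic fully nonlinear conformal equation on an annulus of $\s^n$, $n\geq 2$, is rotationally symmetric if each boundary component has constant nonnegative mean curvature. This extends the theorems of Escobar and Cavalcante--Espinar for minimal boundary, and the sign condition is optimal when the two constants agree. A version holds for the complement of finitely many balls. For negative mean curvature we prove symmetry under a sharp pointwise bound on the metric. We also show, in dimension $8$, that symmetry can fail beyond the threshold predicted by the round sphere.
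\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(M^n,g_0)$, $n\geq 3$, be a compact Riemannian manifold with boundary. The \emph{Yamabe problem with boundary} asks for a metric $g=e^{2\rho}g_0$ whose scalar curvature $R(g)$ and boundary mean curvature $h(g)$ are constant. Our convention is that $h=1$ for the Euclidean unit ball. In the fully nonlinear version of the problem, proposed by A.~Li and Y.Y.~Li \cite{LL}, the scalar curvature is replaced by a symmetric function of the eigenvalues $\lambda=(\lambda_1,\ldots,\lambda_n)$ of $g^{-1}{\rm Sch}_g$, where
$$
{\rm Sch}_g=\frac{1}{n-2}\left({\rm Ric}_g-\frac{R(g)}{2(n-1)}\,g\right)
$$
is the Schouten tensor.

On the hemisphere the solutions are understood: they have constant sectional curvature. This is due to Escobar \cite{E} for the scalar curvature, and to Li--Li \cite{LL} and Cavalcante--Espinar \cite{CE} for fully nonlinear equations. Chu, Li and Li \cite{CLL} have since found the optimal Liouville theorem on the half-space.

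Less is known on an annulus. If the boundary is \emph{minimal}, the solutions are rotationally symmetric. See \cite{E} for the scalar curvature, \cite{CE} for fully nonlinear equations, and \cite{AE} for degenerate ones. Those proofs depend on minimality, and Cavalcante and Espinar asked for a classification when the mean curvature is only constant. Li and Nguyen \cite{LN} obtained existence results and a priori estimates in that setting. As far as we know, the question of symmetry has remained open for $n\geq 3$, even for the scalar curvature.

Let $B_1,\ldots,B_m\subset\s^n$, $m\geq 2$, be open geodesic balls with pairwise disjoint closures, and set $\Omega=\s^n\setminus\bigcup_i\overline{B_i}$. From now on $g_0$ is the round metric. Given elliptic data $(f,\Gamma)$ and constants $c_1,\ldots,c_m$, we consider metrics $g=e^{2\rho}g_0$ such that
\begin{equation}\label{p1}
\left\{\begin{array}{rl}
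f(\lambda(p))=1, & \lambda(p)\in\Gamma,\ \ p\in\overline\Omega,\\[2mm]
h(g)=c_i, & \text{on }\partial B_i,\ \ i=1,\ldots,m.
\end{array}\right.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th1}
Let $\rho\in C^2(\overline\Omega)$ solve \eqref{p1} with $c_1,\ldots,c_m\geq 0$. Then $g$ is invariant under the inversion in every hypersphere orthogonal to all the $\partial B_i$. In particular, if $\Omega$ is an annulus, then $g$ is rotationally symmetric.
\end{theorem}

Here ellipticity has the following meaning. Let $\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$ and $\Gamma_1=\{\lambda:\sum_i\lambda_i>0\}$. Let $\Gamma\subset\real^n$ be open and symmetric, and let $f\in C^1(\Gamma)$ be symmetric. We call $(f,\Gamma)$ \emph{elliptic} if
\begin{enumerate}
\item[(i)] $\partial f/\partial\lambda_i>0$ in $\Gamma$ for every $i$;
\item[(ii)] $f(\lambda)<f(\mu)$ whenever $\lambda,\mu\in\Gamma$ and $\mu-\lambda\in\Gamma_n$.
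\end{enumerate}
Condition (ii) follows from (i) if $\Gamma$ is convex, or if it satisfies the connectivity condition of \cite{CE}. We call $(f,\Gamma)$ \emph{normalized} if, in addition, $\Gamma$ is a component of $\{f>0\}$, $\Gamma_n\subset\Gamma\subset\Gamma_1$, and $f(\frac12,\ldots,\frac12)=1$. Up to a dilation, these further conditions are assumed in \cite{CE}. Theorem \ref{th1} does not need them.

For $f=\sigma_k$, it follows that the solutions on an annulus with $c_1,c_2\geq 0$ are among the radial metrics classified by Chang, Han and Yang \cite{CHY}. When $k<n/2$ they exist for all such constants \cite{LN}.

We next allow negative mean curvature. An annulus is conformal to a cylinder $\mathbb A_T=[-T,T]\times\s^{n-1}$, on which we write
$$
g=w(t,\theta)^{-2}\,(dt^2+d\theta^2).
$$
Rotational symmetry means that $w$ does not depend on $\theta$. The metrics of constant sectional curvature with $c_1=c_2=-b<0$ are given by
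\begin{equation}\label{round}
w=\gamma\cosh t+Y\cdot\theta,\qquad \gamma=\frac{b}{\sinh T},\quad Y\in\real^n,\quad |Y|<\gamma .
\end{equation}
Their curvature is $\gamma^2-|Y|^2$. Each of them is a round sphere with two caps removed, and it is rotationally symmetric only if $Y=0$. We show that a solution without symmetry must be larger, at some point, than the symmetric member of this family.

\begin{theorem}\label{th2}
Let $b>0$, and let $w\in C^2(\mathbb A_T)$ define a solution of \eqref{p1} with $c_1,c_2\geq -b$. If
\begin{equation}\label{bound}
w\geq \frac{b\cosh t}{\sinh T}\quad\text{on }\mathbb A_T,
\end{equation}
then $g$ is rotationally symmetric.
\end{theorem}

\begin{remark}\label{sharp}
Both theorems are sharp when $c_1=c_2$. Given any $b>0$, take $\sinh T<b$ and $|Y|^2=\gamma^2-1$. Then \eqref{round} is a non-symmetric solution of \emph{every} normalized problem with $c_1=c_2=-b$. For arbitrary $b$ and $T$, the metrics \eqref{round} with small $Y\neq0$ have constant scalar curvature. They show that the right-hand side of \eqref{bound} cannot be multiplied by any factor less than $1$.
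\end{remark}

For a fixed annulus and the usual equations, Theorem \ref{th2} and the estimates of \cite{LN} give symmetry in a range of negative constants, with no assumption on the solution.

\begin{corollary}\label{cor}
Let $n\geq3$ and let $\Gamma$ be an open convex symmetric cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$. Let $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric, positive in $\Gamma$ and zero on $\partial\Gamma$, with $\partial_if>0$ and $\inf_\Gamma\sum_i\partial_if>0$; for instance, $f=\sigma_k^{1/k}$. Then for every $T>0$ there is $b>0$ such that all $C^2$ solutions of \eqref{p1} on $\mathbb A_T$ with $c_1,c_2\geq-b$ are rotationally symmetric.
\end{corollary}

The family \eqref{round} contains a non-symmetric metric of curvature $1$ exactly when $b>\sinh T$. This suggests a complete answer for normalized data and $c_1=c_2=c$: all solutions should be rotationally symmetric if and only if $c\geq-\sinh T$. That statement is false.

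\begin{theorem}\label{th3}
Let $n=8$. There exist smooth normalized elliptic data $(f,\Gamma_1)$, a number $T>0$ and a constant $c\in(-\sinh T,0)$ such that \eqref{p1} has a smooth solution on $\mathbb A_T$, with $c_1=c_2=c$, that is not rotationally symmetric.
\end{theorem}

We do not determine the exact range of negative constants for which symmetry holds. In particular, we do not know whether $-\sinh T$ is the threshold for $f=\sigma_k$, or whether $c_1+c_2\geq0$ suffices when the two constants have opposite signs.

Let us outline the proofs. Theorems \ref{th1} and \ref{th2} rest on Alexandrov reflection, applied to the light cone representation of Espinar, G\'alvez and Mira \cite{EGM}. The difficulty is that the moving spheres cannot be orthogonal to both boundary components. The reflected boundary may then touch the interior, where the maximum principle says nothing about it. To exclude this, we move a whole convex cone of spheres instead of a one-parameter family. At a first contact of that kind, pushing the boundary point inwards would produce an earlier contact for another sphere of the cone.

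Tilted reflections go back to Korevaar, Kusner and Solomon \cite{KKS}, and McCuan \cite{Mc} used spherical reflections for capillary surfaces. Our formulation by chords is in the spirit of the two-point maximum principles surveyed in \cite{B}.

For Theorem \ref{th3} we perturb $\gamma\cosh t$ by Cartan's isoparametric cubic and construct an equation adapted to the resulting eigenvalues. The idea of using this cubic to produce unexpected solutions of elliptic equations is due to Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV}. It was applied to singular solutions of conformal equations in \cite{NV}.

The case $n=2$ is discussed in the last section.

\section{The light cone representation}\label{s2}

Throughout this section $\rho\in C^2(\overline\Omega)$ solves \eqref{p1}, with constants $c_i$ of any sign. Let $(\mathbb L^{n+2},\meta{\,}{})$ be the Lorentz--Minkowski space. As in \cite{EGM}, the map
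$$
\psi(p)=e^{\rho(p)}(1,p)
$$
embeds $(\overline\Omega,g)$ isometrically in the future light cone.

A unit spacelike vector $a$ determines the open ball $D_a=\{p\in\s^n:\meta{(1,p)}{a}>0\}$ and the reflection $R_az=z-2\meta{z}{a}a$. This reflection induces the inversion $\sigma_a$ in $\partial D_a$, and the light cone map of $\sigma_a^*g$ is $\psi^a=R_a\circ\psi\circ\sigma_a$.

Write $B_i=D_{a_i}$. Then $\meta{a_i}{a_j}<-1$ for $i\neq j$, and $\meta{\psi}{a_i}\leq0$ on $\overline\Omega$. The spheres $\partial D_a$ and $\partial B_i$ are orthogonal if and only if $\meta{a}{a_i}=0$, and in that case $\sigma_a(B_i)=B_i$. Since $\meta{R_az}{a_i}=\meta{z}{a_i}-2\meta{z}{a}\meta{a}{a_i}$, we also have
\begin{equation}\label{half}
\meta{a}{a_i}<0\quad\Longrightarrow\quad\sigma_a(D_a\cap\overline{B_i})\subset B_i .
\end{equation}

In stereographic coordinates we write $g=w^{-2}|dx|^2$. Up to a Lorentz transformation,
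\begin{equation}\label{flat}
\psi=\frac1w\Big(\frac{1+|x|^2}{2},\frac{1-|x|^2}{2},x\Big),\qquad
g^{-1}{\rm Sch}_g=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I .
\end{equation}
If $B_i=\{x_n<0\}$, the boundary condition reads $\partial_nw=c_i$ on $\{x_n=0\}$. Differentiating \eqref{flat}, we find that $d\psi$ maps the outward unit normal at $q\in\partial B_i$ to
\begin{equation}\label{normal}
\nu_i(q)=a_i+c_i\,\psi(q).
\end{equation}

We will work with two cones. The first is
$$
\cW=\{z\in\mathbb L^{n+2}:\meta{z}{a_i}\leq0\text{ for all }i\}.
$$
The second, denoted by $\cS$, consists of the positive multiples of the chords $\psi(p)-\psi(q)$, with $p\neq q$ in $\overline\Omega$, and of the nonzero vectors in $d\psi(T_p\s^n)$, with $p\in\overline\Omega$. All these vectors are spacelike. The set $\cS^1$ of unit vectors of $\cS$ is compact, because normalized chords whose endpoints merge subconverge to tangent vectors.

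Let $a$ be a unit spacelike vector, and let $p\in\overline\Omega$ satisfy $\sigma_a(p)\in\overline\Omega$. We call $p$ a \emph{contact point} of $a$ if
\begin{itemize}
\item either $p\in D_a$ and $\psi^a(p)=\psi(p)$,
\item or $p\in\partial D_a$ and $a\in d\psi(T_p\s^n)$.
\end{itemize}
In the first case $\psi(p)-\psi(\sigma_ap)=2\meta{\psi(p)}{a}a$. Conversely, if $\psi(p)-\psi(q)$ is a positive multiple of $a$, then $p\in D_a$ and $R_a\psi(q)=\psi(p)$. Hence \emph{$a\in\cS$ if and only if $a$ has a contact point}.

\begin{lemma}\label{push}
If $p$ is a contact point of $a$ and $q=\sigma_a(p)\in\partial B_i$, then $\cS$ contains vectors of the form $a+\varepsilon\nu_i(q)+o(\varepsilon)$ as $\varepsilon\to0^+$.
\end{lemma}

\begin{proof}
If $p\neq q$, fix $p$ and move $q$ into $\Omega$ in the normal direction. If $p=q$, then $a+\varepsilon\nu_i(q)$ is itself a tangent vector at $q$.
\end{proof}

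Two points $\lambda,\mu\in\real^n$ are \emph{comparable} if $\lambda\leq\mu$ or $\mu\leq\lambda$ componentwise. For elliptic data, distinct points of $\{f=1\}$ are not comparable. Indeed, suppose that $\lambda\leq\mu$ and $\lambda_i<\mu_i$. Put $\one=(1,\ldots,1)$ and $\lambda'=\lambda+\delta e_i-\delta^2\one$. For small $\delta>0$, conditions (i) and (ii) give $f(\lambda)<f(\lambda')<f(\mu)$.

\begin{lemma}\label{unif}
Let $\Lambda\subset\real^n$ be a compact set in which no two distinct points are comparable. Let $F$ be a $C^1$ function near $\Lambda$ that vanishes on $\Lambda$ and has positive partial derivatives. Then there is $C>1$ such that
\begin{equation}\label{anti}
|\lambda-\mu|\leq C\max_i(\lambda_i-\mu_i)
\end{equation}
for all zeros $\lambda,\mu$ of $F$ in some neighborhood of $\Lambda$.
\end{lemma}

\begin{proof}
Otherwise there are zeros $\lambda^k\neq\mu^k$ converging to $\lambda,\mu\in\Lambda$ such that $(\lambda^k-\mu^k)/|\lambda^k-\mu^k|$ converges to a unit vector $\eta\leq0$. If $\lambda\neq\mu$, these two points are comparable. If $\lambda=\mu$, then $\nabla F(\lambda)\cdot\eta=0$. Both cases are impossible.
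\end{proof}

We can now state the reflection principle in the form that we need.

\begin{proposition}\label{refl}
Let $a\in\cS^1\cap\cW$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] The vector $a$ is a limit of vectors outside $\cS$. For each $j$ with $\meta{a}{a_j}=0$, it is a limit of vectors outside $\cS$ that are orthogonal to $a_j$.
\item[(b)] If $\meta{a}{a_i}<0$, then no contact point $p$ of $a$ has $\sigma_a(p)\in\partial B_i$.
\end{enumerate}
Then $\meta{a}{a_i}=0$ for every $i$.
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_a$ and $J=\{j:\meta{a}{a_j}=0\}$, and let $p$ be a contact point. We first show that $\psi^a=\psi$ near $p$.

By (b) and \eqref{half}, either $p$ and $\sigma(p)$ both lie in $\Omega$, or both lie on $\partial B_j$ for some $j\in J$. Choose stereographic coordinates with pole on $\partial D_a\setminus\{p\}$ and $D_a=\{x_1>0\}$. In the second case take the pole on $\partial B_j$ as well, with $B_j=\{x_n<0\}$. Then $\sigma$ is the Euclidean reflection in $\{x_1=0\}$. Let $U$ be a small ball centered at $p$, and set $U^+=U\cap D_a$ and $\zeta=w-w\circ\sigma$.

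The function $\zeta$ does not change sign on the convex set $U^+\cap\overline\Omega$. Suppose that it has opposite signs at the ends of a segment in this set. By (a), there is a unit vector $a'\notin\cS$ arbitrarily close to $a$, and in the second case we take it orthogonal to $a_j$. The segment lies in $D_{a'}$, and its image under $\sigma_{a'}$ lies in $\overline\Omega$. Moreover, $g-\sigma_{a'}^*g$ has opposite signs at its ends. Thus $a'$ has a contact point, which contradicts $a'\notin\cS$.

Next we derive a linear equation for $\zeta$. Consider
$$
M=A[w]-A[w\circ\sigma]=w\nabla^2\zeta+\zeta\,\nabla^2(w\circ\sigma)-\tfrac12\big(\nabla(w+w\circ\sigma)\cdot\nabla\zeta\big)I,
$$
and let $M^+$ and $M^-$ be its positive and negative parts. The ordered eigenvalues $\lambda$ of $A[w]$ and $\mu$ of $A[w\circ\sigma]$ lie in a fixed compact subset of $\{f=1\}$, so they satisfy \eqref{anti}. Weyl's inequality gives $\lambda_i-\mu_i\leq\tr M^+$. Hence $|\tr M|\leq C\sqrt n\,\tr M^+$, and the same holds with $M^-$. Where $M\neq0$, the ratio $r=\tr M^-/\tr M^+$ is therefore bounded above and below by positive constants. Let $(b^{kl})$ be $r$ times the identity on the range of $M^+$, and the identity on its orthogonal complement. Then $b^{kl}M_{kl}=0$. This is a linear uniformly elliptic equation for $\zeta$ with bounded coefficients.

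In the second case $\partial_n\zeta=c_j-c_j=0$ on $\{x_n=0\}$. So the even extension of $\zeta$ is $C^2$ and solves an equation of the same kind. In both cases, then, $\zeta$ is a solution of one sign on $U^+$, and $\zeta(p)=0$. If $p\in\partial D_a$, formula \eqref{flat} shows that $a\in d\psi(T_p\s^n)$ means $\partial_1w(p)=0$, so that $\nabla\zeta(p)=0$. The strong maximum principle and the Hopf lemma \cite[Section 3.2]{GT} give $\zeta\equiv0$ on $U^+$.

Now let $Q=D_a\setminus\bigcup_{j\in J}B_j$. This set is an intersection of half-spaces for the hyperbolic metric of $D_a$, so it is connected. The contact points in $D_a$ form a closed subset of $Q$. By what we have just proved, this subset is also open and nonempty. Hence it equals $Q$, and in particular $\sigma(Q)\subset\overline\Omega$.

Suppose that some $i\notin J$. By \eqref{half}, there is a point $x\in B_i\setminus\overline{D_a}$. Since $\sigma$ preserves $B_j$ for $j\in J$, we have $\sigma(x)\in Q$. Then $x\in\overline\Omega$, a contradiction.
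\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

Assume that $c_i\geq0$ for all $i$. Let $\mathcal N$ be the convex cone of future timelike vectors $y$ such that $\meta{y}{a_i}<0$ for all $i$. It contains $o=a_1+a_2$, because $\meta{a_i}{a_j}<-1$ for $i\neq j$ and $\meta{\psi}{o}<0$. We divide the proof into four claims.

\begin{quote}
{\bf Claim A: }{\it There is a finite set $K\subset\mathcal N$ such that every $z\in\cS^1\cap\cW$ satisfies $\meta{z}{y}>0$ for some $y\in K$.}
\end{quote}

\begin{proof}[Proof of Claim A]
Let $z\in\cS^1\cap\cW$. The ball $D_z$ meets $\Omega$. Otherwise $D_z\subset B_i$ for some $i$, and $\meta{z}{a_i}\leq0$ gives $\sigma_z(D_z)\subset B_i$ as well. Then $B_i$ would be dense in $\s^n$.

Take $p\in D_z\cap\Omega$. For small $\varepsilon>0$, the vector $y=(1,p)+\varepsilon o$ lies in $\mathcal N$ and satisfies $\meta{z}{y}>0$. The claim follows from the compactness of $\cS^1\cap\cW$.
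\end{proof}

For $s\in[0,1]$ define
$$
G_s(z)=\min_{y\in K}\big(-\meta{z}{(1-s)o+sy}\big).
$$
This function is continuous in $(s,z)$, positively homogeneous, and superadditive in $z$. The sets $\cW\cap\{G_s\geq0\}$ are our moving cones of spheres.

\begin{quote}
{\bf Claim B: }{\it We have $G_s\circ\psi>0$ on $\overline\Omega$. If $q\in\partial B_i$, then $G_s(\nu_i(q))>0$ and $\meta{\nu_i(q)}{a_j}<0$ for all $j\neq i$.}
\end{quote}

\begin{proof}[Proof of Claim B]
The vectors $(1-s)o+sy$ lie in $\mathcal N$, so their products with $\psi$ and with $a_i$ are negative. Also $\meta{a_i}{a_j}<0$ and $\meta{\psi(q)}{a_j}<0$. Now use \eqref{normal} and $c_i\geq0$.
\end{proof}

\begin{quote}
{\bf Claim C: }{\it No vector $z\in\cS\cap\cW$ satisfies $\meta{z}{o}<0$.}
\end{quote}

\begin{proof}[Proof of Claim C]
Suppose the contrary. Then the maximum of $G_s$ over $\cS^1\cap\cW$ is positive for $s=0$. By Claim A it is negative for $s=1$. Fix $s\in(0,1)$ for which it vanishes, and let $a$ be a maximum point. Thus $G_s(a)=0$, and
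\begin{equation}\label{empty}
\cS\cap\cW\cap\{G_s>0\}=\emptyset .
\end{equation}
We check the two hypotheses of Proposition \ref{refl}.

For $x\in\overline\Omega$ and $\varepsilon>0$, the vector $a+\varepsilon\psi(x)$ lies in $\cW\cap\{G_s>0\}$, and hence outside $\cS$. If $\meta{a}{a_j}=0$ and $x\in\partial B_j$, it is orthogonal to $a_j$. This proves (a).

Suppose that (b) fails for an index $i$. Lemma \ref{push} gives $q\in\partial B_i$ and vectors $z_\varepsilon=a+\varepsilon\nu_i(q)+o(\varepsilon)$ in $\cS$. For small $\varepsilon$ we have $\meta{z_\varepsilon}{a_i}<0$, since $\meta{a}{a_i}<0$. By Claim B we also have $\meta{z_\varepsilon}{a_j}<0$ for $j\neq i$, and $G_s(z_\varepsilon)>0$. This contradicts \eqref{empty}.

By Proposition \ref{refl}, $a$ is orthogonal to every $a_i$, and so to $o$. Then $G_s(a)=s\,G_1(a)<0$, a contradiction.
\end{proof}

\begin{quote}
{\bf Claim D: }{\it If $a$ is a unit vector orthogonal to every $a_i$, then $\sigma_a^*g=g$.}
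\end{quote}

\begin{proof}[Proof of Claim D]
The inversion $\sigma_a$ preserves $\overline\Omega$. Let $p\in D_a\cap\overline\Omega$ and write $\psi(p)=(1+\delta)\psi^a(p)$. Then
$$
\psi(p)-\psi(\sigma_ap)=\delta\,\psi^a(p)+2\meta{\psi^a(p)}{a}\,a .
$$
If $\delta>0$, this chord lies in $\cW$ and has negative product with $o$, which contradicts Claim C. Hence $g\leq\sigma_a^*g$ on $D_a\cap\overline\Omega$. The same argument applies to $-a$, and pulling back by $\sigma_a$ gives the opposite inequality.
\end{proof}

On $\mathbb A_T$, the inversions of Claim D are the reflections of the factor $\s^{n-1}$. They generate $O(n)$, and Theorem \ref{th1} is proved.

\section{Proof of Theorem \ref{th2}}\label{s4}

The proof of Claim D used only Claim C, and not the signs of the $c_i$. It is therefore enough to prove Claim C under the present hypotheses. We do so with a different family of cones.

Write $z=(z_0,z_1,z')\in\real\times\real\times\real^n$. After a Lorentz transformation,
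$$
\psi=\frac{(\cosh t,\sinh t,\theta)}{w},\qquad a_1=(\sinh T,-\cosh T,0),\qquad a_2=(\sinh T,\cosh T,0).
$$
Then $\cW=\{|z_1|\leq z_0\tanh T\}$ and $o=(2\sinh T,0,0)$. A spacelike vector in $\cW$ satisfies $z_0<|z'|\cosh T$. Suppose that Claim C fails. Then
$$
k:=\max\left\{\frac{z_0}{|z'|}:z\in\cS^1\cap\cW\right\}\in(0,\cosh T).
$$
Let $a=(\alpha_0,\alpha_1,\alpha')$ be a maximum point, so that $\alpha_0>0$. Set $e=\alpha'/|\alpha'|$ and
$$
G(z)=z_0-k|z'|,\qquad \ell(z)=z_0-k\,e\cdot z' .
$$
Then $G\leq0$ on $\cS\cap\cW$, the differential of $G$ at $a$ is $\ell$, and $G(a)=\ell(a)=0$. The next claim replaces Claim B.

\begin{quote}
{\bf Claim B$'$: }{\it Let $p$ be a contact point of $a$ with $q=\sigma_a(p)\in\partial B_i$, and let $j\neq i$. Then $\ell(\nu_i(q))>0$ and $\meta{\nu_i(q)}{a_j}<0$.}
\end{quote}

\begin{proof}[Proof of Claim B$'$]
Write $p=(t_p,\theta_p)$ and $q=(\pm T,\theta_q)$. Since $\psi(p)-\psi(q)$ is a multiple of $a$, the function $\ell\circ\psi$ takes the same value $\kappa$ at both points:
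$$
\kappa=\frac{\cosh t_p-k\,e\cdot\theta_p}{w(p)}=\frac{\cosh T-k\,e\cdot\theta_q}{w(q)} .
$$
The second expression shows that $\kappa>0$. Since $p\in\overline{D_a}$, we have
$$
\alpha'\cdot\theta_p\geq\alpha_0\cosh t_p-\alpha_1\sinh t_p>0 .
$$
The first expression and \eqref{bound} now give $b\kappa<\sinh T$. By \eqref{normal},
$$
\ell(\nu_i(q))=\sinh T+c_i\kappa\geq\sinh T-b\kappa>0 .
$$
Finally, \eqref{bound} gives $-c_i/w(q)\leq\tanh T$, and so
$$
\meta{\nu_i(q)}{a_j}=-\cosh2T-\frac{c_i\sinh2T}{w(q)}\leq-\cosh2T+2\sinh^2T=-1 .
$$
\end{proof}

The vectors $a+\varepsilon(\alpha_0,\alpha_1,0)$, $\varepsilon>0$, lie in $\cW\cap\{G>0\}$, and hence outside $\cS$. They are orthogonal to $a_j$ whenever $a$ is. So hypothesis (a) of Proposition \ref{refl} holds. If (b) failed, Lemma \ref{push} and Claim B$'$ would give vectors in $\cS\cap\cW\cap\{G>0\}$, which is empty. The proposition then yields $\meta{a}{a_1}=\meta{a}{a_2}=0$, so that $\alpha_0=0$. This contradiction proves Theorem \ref{th2}.

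\begin{proof}[Proof of Corollary \ref{cor}]
We use the following estimate of Li and Nguyen \cite[Theorem 4]{LN}, valid for the data $(f,\Gamma)$ in the statement. Fix a Euclidean annulus and a lower bound for $c_1$ and $c_2$. Then all $C^2$ solutions $u^{4/(n-2)}|dx|^2$ of \eqref{p1} satisfy a common upper bound $u\leq C$.

Hence there is $\delta>0$ such that $w\geq\delta$ for every solution on $\mathbb A_T$ with $c_1,c_2\geq-1$. Apply Theorem \ref{th2} with $b=\min\{1,\delta\tanh T\}$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s5}

On the cylinder, let $\Pi$ be the orthogonal projection onto $T\s^{n-1}$. Then $g^{-1}{\rm Sch}_g=w\nabla^2w-\frac12|\nabla w|^2I+w^2(\Pi-\frac12I)$. For $w=\gamma\cosh t+v$ this becomes
\begin{equation}\label{cyl}
(\gamma\cosh t+v)(\nabla^2v+v\Pi)+\Big(\frac{\gamma^2-v^2-|\nabla v|^2}{2}-\gamma v_t\sinh t\Big)I .
\end{equation}
If $v_t=0$ at $t=\pm T$, both boundary components have mean curvature $-\gamma\sinh T$. We therefore look for a non-symmetric solution of this form with $0<\gamma<1$. For small $T$, the operator \eqref{cyl} is close to
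$$
A_0[v]=(\gamma+v)(\nabla^2v+v\Pi)+\tfrac12(\gamma^2-v^2-|\nabla v|^2)I .
$$
We will first choose a function $v_0(\theta)$, then construct $f$ with $f(\lambda(A_0[v_0]))=1$, and finally perturb both.

Regard $\s^7$ as the set of traceless Hermitian $3\times3$ matrices $X$ with $\tr X^2=1$, and let $P(X)=\sqrt6\,\tr X^3$. The level sets of $P$ are the orbits of $SU(3)$ acting by conjugation. They form one of Cartan's isoparametric families \cite{C}. Precisely, $P=\cos3\varphi$, where $\varphi\in[0,\pi/3]$ is the distance to $\{P=1\}$, and the Hessian of $\varphi$ along a regular level set has the eigenvalues $\cot(\varphi+j\pi/3)$, $j=0,1,2$, each of multiplicity two.

Put $x=-\cos3\varphi\in[-1,1]$. A smooth invariant function is even in $\varphi$ about both endpoints, so it is a smooth function of $x$. For a small $\varepsilon>0$, set
$$
\gamma=1-\frac\varepsilon4,\qquad v_0=\varepsilon\Big(P-\frac12\Big).
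$$
The endomorphism $\varepsilon^{-1}(\nabla^2v_0+v_0\Pi)$ has the eigenvalues $r_t=0$ and $r_\varphi=8x-\frac12$ in the directions of $t$ and $\varphi$. The others are $\cos3\varphi-\frac12-3\sin3\varphi\cot(\varphi+j\pi/3)$, each of multiplicity two. They simplify to
\begin{gather*}
r_-=-\tfrac12-8\cos^3\varphi,\qquad r_0=-\tfrac12+8\cos^3(\tfrac\pi3+\varphi),\\
r_+=-\tfrac12+8\cos^3(\tfrac\pi3-\varphi).
\end{gather*}
We have $r_-\leq-\frac32\leq r_0\leq\frac12\leq r_+$, with strict inequalities for $|x|<1$. We also have $r_-\leq r_\varphi\leq r_+$, because
$$
r_\varphi-r_-=24\cos\varphi\sin^2\varphi,\qquad r_+-r_\varphi=24\cos(\tfrac\pi3-\varphi)\sin^2(\tfrac\pi3-\varphi).
$$
Moreover, $dr_0/d\varphi<0$ except at $x=0$, where $r_0=-\frac12$. Let $x_1\in(-1,0)$ be the zero of $r_0$.

The eigenvalues of $A_0[v_0]$ are
$$
\lambda_t=\frac{\gamma^2}{2}-\frac{\varepsilon^2}{2}\Big(\big(x+\tfrac12\big)^2+9(1-x^2)\Big),\qquad
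\lambda_*=\lambda_t+\varepsilon(\gamma+v_0)\,r_*,
$$
where $*\in\{\varphi,-,0,+\}$. They are ordered exactly as the numbers $r_t,r_\varphi,r_-,r_0,r_+$. We denote by $\lambda(x)\in\real^8$ the vector that they form, counted with multiplicity.

\begin{quote}
{\bf Claim A: }{\it If $\varepsilon$ is small enough, then:
\begin{enumerate}
\item the trace $\tau(x)$ of $A_0[v_0]$ satisfies $\tau'>0$ on $[-1,1]$;
\item $d\lambda_t/dx<0$ for $x<\frac1{16}$;
\item $d\lambda_0/d\varphi<0$ for $x\in[-1,x_1]\cup[\frac1{32},1]$;
\item $\lambda_0(x')<\min\{\lambda_0(x),\lambda_t(x)\}$ if $x<x'$ and $x'\geq\frac1{16}$;
\item $\frac7{16}<\lambda_-<\frac12<\lambda_+<\frac9{16}$.
\end{enumerate}}
\end{quote}

\begin{proof}[Proof of Claim A]
We have $\tau=8\lambda_t+\varepsilon(\gamma+v_0)(20x-\frac72)$, so $\tau'=20\varepsilon+O(\varepsilon^2)$. Also $d\lambda_t/dx=\varepsilon^2(8x-\frac12)$. This proves (1) and (2).

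Each eigenvalue equals $\frac12+\varepsilon(r_*-\frac14)+O(\varepsilon^2)$ in the $C^1$ norm with respect to $\varphi$. This gives (3) and (5). In (4), the comparison with $\lambda_t(x)$ follows from $r_0(x')\leq-\frac12$. The comparison with $\lambda_0(x)$ follows from (3) if $x\geq\frac1{32}$. If $x<\frac1{32}$, it follows from $r_0(x)-r_0(x')\geq r_0(\frac1{32})-r_0(\frac1{16})>0$.
\end{proof}

Fix such an $\varepsilon$. Let $\Lambda\subset\real^8$ be the compact set formed by the point $\frac12\one$ and all permutations of the vectors $\lambda(x)$, $x\in[-1,1]$.

\begin{quote}
{\bf Claim B: }{\it No two distinct points of $\Lambda$ are comparable.}
\end{quote}

\begin{proof}[Proof of Claim B]
By (5), the point $\frac12\one$ is not comparable to any other. Let $\mu_1(x)\leq\dots\leq\mu_8(x)$ be the ordered entries of $\lambda(x)$. Ordering the entries preserves componentwise inequalities. So, by (1), it suffices to find for each pair $x<x'$ an index $i$ with $\mu_i(x)>\mu_i(x')$.

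The entries $\mu_3,\ldots,\mu_6$ are $\lambda_0,\lambda_0,\lambda_\varphi,\lambda_t$ in some order. On $[-1,\frac1{16}]$ we have $\lambda_\varphi\leq\lambda_t$. Thus $\mu_6=\lambda_0$ on $[-1,x_1]$, and $\mu_6=\lambda_t$ on $[x_1,\frac1{16}]$. By (2) and (3), $\mu_6$ is strictly decreasing on $[-1,\frac1{16}]$. This settles the case $x'\leq\frac1{16}$. If $x'>\frac1{16}$, then (4) gives
$$
\mu_4(x')=\lambda_0(x')<\min\{\lambda_0(x),\lambda_t(x)\}\leq\mu_4(x).
$$
\end{proof}

\begin{quote}
{\bf Claim C: }{\it There is a smooth symmetric function $F$ near $\Lambda$ that vanishes on $\Lambda$ and has positive partial derivatives.}
\end{quote}

\begin{proof}[Proof of Claim C]
It suffices to construct $F$ near each permutation orbit in $\Lambda$. Indeed, we can then use a symmetric partition of unity, and the derivatives of the cutoffs do not contribute on $\Lambda$, where all the local functions vanish. Near $\frac12\one$ take $F=\sum\lambda_i-4$.

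Fix $\bar x\in[-1,1]$. A \emph{cluster} is a maximal group of equal entries of $\lambda(\bar x)$. Near the orbit of $\lambda(\bar x)$, a cluster determines two smooth symmetric functions: the sum $S$ of the corresponding entries, and the sum $V$ of their squared deviations from their mean. At $\lambda(\bar x)$ we have $\partial_iS\geq0$ and $\nabla V=0$. We choose a cluster and a function $E=S+\kappa V$ such that $\frac{d}{dx}E(\lambda(x))<0$ at $\bar x$, as follows.
\begin{itemize}
\item If $\bar x\in(-1,x_1)\cup[\frac1{16},1)$, take the cluster $\{\lambda_0,\lambda_0\}$ and $\kappa=0$.
\item If $\bar x=x_1$, take $\{\lambda_0,\lambda_0,\lambda_t\}$ and $\kappa=0$.
\item If $\bar x\in(x_1,\frac1{16})$, take $\{\lambda_t\}$ and $\kappa=0$.
\item If $\bar x=-1$, take $\{\lambda_0,\lambda_0,\lambda_+,\lambda_+\}$. Here $V=(\lambda_+-\lambda_0)^2$ and $x+1$ both vanish to exactly second order in $\varphi$. Thus $dV/dx>0$, and we take $\kappa$ very negative.
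\item If $\bar x=1$, take $\{\lambda_-,\lambda_-,\lambda_0,\lambda_0\}$. In the same way $dV/dx<0$, and we take $\kappa$ very large.
\end{itemize}
In the first three cases the required inequality is given by (2) and (3).

By (1), near $\bar x$ we can write $E(\lambda(x))=H(\tau(x))$ with $H$ smooth and $H'<0$. Then $F=E-H(\sum\lambda_i)$ has the desired properties near the orbit of $\lambda(\bar x)$.
\end{proof}

\begin{quote}
{\bf Claim D: }{\it There is a symmetric $f\in C^\infty(\real^8)$ with positive partial derivatives such that $\{f>0\}=\Gamma_1$ and $f=1$ on $\Lambda$.}
\end{quote}

\begin{proof}[Proof of Claim D]
Write $\lambda=y+s\one$ with $y\in\one^\perp$, and set $N(y)=\max_iy_i$. By Claim B, the projection $\lambda\mapsto y$ is injective on $\Lambda$. So, near $\Lambda$, the set $\{F=0\}$ is the graph $s=u_0(y)$ of a smooth symmetric function. Let $U$ be a small compact symmetric neighborhood of the projection of $\Lambda$. On $U$ we have $|u_0-\frac12|<\frac18$, and Lemma \ref{unif} gives
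\begin{equation}\label{lip}
u_0(y)-u_0(y')\leq\vartheta\,N(y'-y),\qquad\vartheta=1-1/C<1 .
\end{equation}

Consider the function $y\mapsto\min_{y'\in U}\big(u_0(y')+\vartheta N(y'-y)\big)$, truncated to take values in $[\frac38,\frac58]$. It is a symmetric extension of $u_0|_U$ to $\one^\perp$, and it still satisfies \eqref{lip}. Mollify it with a radial kernel, and patch the result to $u_0$ with a fixed symmetric cutoff supported in the interior of $U$. If the mollification is fine enough, we obtain a smooth symmetric function $u$ that equals $u_0$ near the projection of $\Lambda$ and satisfies
$$
|u-\tfrac12|\leq\tfrac18,\qquad du(\eta)\leq\vartheta'N(-\eta)
$$
for some $\vartheta'<1$ and all $\eta\in\one^\perp$. Taking $\eta=e_i-\frac18\one$, we see that $s-\beta u(y)$ has positive partial derivatives with respect to $\lambda$ for every constant $\beta\in[0,1]$.

Choose a smooth function $\beta:\real\to[0,1]$ with $\beta(0)=0$, $\beta(1)=1$ and $|\beta'|\leq2$. Define $f$ implicitly by
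$$
s=\tfrac12f+\beta(f)\big(u(y)-\tfrac12\big).
$$
The derivative of the right-hand side with respect to $f$ is at least $\frac14$. Hence $f$ is well defined and smooth, with positive partial derivatives. Finally, $f>0$ if and only if $s>0$, and $f=1$ if and only if $s=u(y)$.
\end{proof}

\begin{quote}
{\bf Claim E: }{\it For all small $T$, there are smooth normalized elliptic data $(\tilde f,\Gamma_1)$ and a function $v\in C^\infty(\mathbb A_T)$ with $\|v-v_0\|_{C^2}=O(T)$, such that $w=\gamma\cosh t+v$ solves \eqref{p1} for $\tilde f$ with $c_1=c_2=-\gamma\sinh T$.}
\end{quote}

\begin{proof}[Proof of Claim E]
Let $X_T^k$ be the space of $SU(3)$-invariant functions in $C^{k,1/2}(\real\times\s^7)$ that are even and $2T$-periodic in $t$. Functions in $X^2_T$ satisfy $v_t=0$ at $t=\pm T$.

Define $A_T[v]$ by \eqref{cyl}, with $\cosh t$ and $\sinh t$ extended periodically from $(-T,T]$. Then
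$$
A_T[v]-A_0[v]=\gamma(\cosh t-1)(\nabla^2v+v\Pi)-\gamma v_t\sinh t\;I .
$$
The extension of $\cosh t-1$ has Lipschitz norm $O(T)$. The product $v_t\sinh t$ is continuous, and its Lipschitz norm is $O(T)\|v\|_{C^2}$ because $|v_t|\leq T\|v\|_{C^2}$. So $A_T-A_0$ is a linear operator of norm $O(T)$ from $X_T^2$ to $C^{0,1/2}$.

Let $\cL$ be the linearization of $v\mapsto f(\lambda(A_0[v]))$ at $v_0$. It is elliptic, with smooth coefficients independent of $t$. It therefore respects the splitting of $X^k_T$ into functions independent of $t$ and functions with zero mean in $t$. We treat the two summands separately.

On the second summand we have $\|\zeta\|_{C^0}\leq2T\|\zeta\|_{C^1}$. For small $T$, the Schauder estimate on $\real\times\s^7$ then gives $\|\zeta\|_{C^{2,1/2}}\leq C\|\cL\zeta\|_{C^{0,1/2}}$, with $C$ independent of $T$. The same estimate holds along the segment from $\cL$ to $\Delta-1$. By the method of continuity, $\cL$ is invertible on this summand, uniformly in $T$.

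On the first summand, $\cL$ is a fixed elliptic operator on $\s^7$. Its range has a complement spanned by finitely many smooth invariant functions. By (1), these are smooth functions of $\tau$. We can thus write them as $\chi_j(\lambda(x))$, $1\leq j\leq d$, where each $\chi_j$ is smooth, symmetric and compactly supported in $\Gamma_1\setminus\{\frac12\one\}$. For small $\delta\in\real^d$, the function $f_\delta=f+\sum\delta_j\chi_j$ defines normalized elliptic data on $\Gamma_1$.

Now consider
$$
\Phi_T:X^2_T\times\real^d\to X_T^0,\qquad\Phi_T(v,\delta)=f_\delta(\lambda(A_T[v]))-1 .
$$
By Claim D, $\Phi_T(v_0,0)=O(T)$. The differential of $\Phi_T$ at $(v_0,0)$ differs by $O(T)$ from the map $(\zeta,\delta)\mapsto\cL\zeta+\sum\delta_j\chi_j(\lambda(x))$, which has a right inverse bounded independently of $T$. The second derivatives of $\Phi_T$ are bounded near $(v_0,0)$, also independently of $T$. The contraction principle gives a zero $(v,\delta)$ of $\Phi_T$ with $\|v-v_0\|_{C^{2,1/2}}+|\delta|=O(T)$.

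Take $\tilde f=f_\delta$. On $\mathbb A_T$ the function $w$ is positive, and $v$ solves a smooth elliptic equation with Neumann boundary condition. Hence $v$ is smooth up to the boundary.
\end{proof}

Since $0<\gamma<1$, the constant $c=-\gamma\sinh T$ lies in $(-\sinh T,0)$. Since $v_0$ is a fixed nonconstant function of $\theta$, the solution is not rotationally symmetric for small $T$. This proves Theorem \ref{th3}.

\section{The two dimensional case}\label{s6}

When $n=2$, we follow \cite{CE} and take the expression $A[w]$ in \eqref{flat} as the definition of $g^{-1}{\rm Sch}_g$. Its eigenvalues are invariant under M\"obius transformations, and its trace is the Gaussian curvature. The function $h(g)$ is now the geodesic curvature of the boundary.

Section \ref{s2} and the proofs of Theorems \ref{th1} and \ref{th2} use the Schouten tensor only through \eqref{flat} and this invariance. The pole required in Proposition \ref{refl} still exists, since two orthogonal circles meet at two points. Thus we obtain:

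\begin{theorem}
Theorems \ref{th1} and \ref{th2} hold for $n=2$.
\end{theorem}

For $f=\lambda_1+\lambda_2$, all solutions on an annulus were found by Jim\'enez \cite{J} using complex analysis. For general $f$, rotational symmetry was proved in \cite{CE} when the boundary is geodesic.

\end{document}
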